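\documentclass[leqno]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\newtheorem{Ex}[Lemma]{Example}
\newenvironment{Proof}{{\sc Proof.}\ }{~\rule{1ex}{1ex}\vspace{0.5truecm}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Every Semilocal Ring is a Factor of the Endomorphism Ring of an Artinian Module}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A ring morphism is {\em local} if it sends non-units to non-units. A ring $R$ with Jacobson radical $J(R)$ is {\em semilocal} if $R/J(R)$ is semisimple artinian. Camps and Dicks \cite{CD} proved that a ring with a local morphism into a semisimple artinian ring is semilocal, and that every artinian module has a semilocal endomorphism ring. Herbera and Shamsuddin \cite{HS} and Facchini and Herbera \cite{FH2} reached the same conclusion under several other finiteness conditions. In this paper we prove a converse for artinian modules: {\em the semilocal rings are exactly the factor rings of the endomorphism rings of artinian modules.}

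The problem of which rings come from artinian modules has been central to the study of their direct-sum decompositions. The work of Camps and Menal \cite{CM} and of Camps and Facchini \cite{CF} shows that every module-finite algebra over a commutative noetherian semilocal ring is the endomorphism ring of an artinian module. This is how Facchini, Herbera, Levy and V\'amos \cite{FHLV} disproved the Krull-Schmidt property for artinian modules. The monoids $V(R)$ of finitely generated projective modules over semilocal rings were determined in \cite{FH1}, and Wiegand \cite{W} realized all of them by artinian modules. For infinite direct sums the noetherian examples no longer give the whole picture. Herbera and P\v r\'\i hoda \cite{HP1} determined the monoids $V^*(R)$ of countably generated projective right modules over noetherian semilocal rings, and general semilocal rings give more monoids than these.

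Our main result is Theorem~\ref{main}. For an arbitrary semilocal ring $A$, it provides a cyclic artinian module $M$ and a surjective local morphism $\End(M)\to A$. The kernel consists of the endomorphisms that factor through $M_1\oplus M_2$, where $M_1$ and $M_2$ are two factor modules of $M$. If $A$ is an algebra over a field, the morphism can be chosen to induce an isomorphism $V(\End(M))\cong V(A)$. The kernel cannot be dispensed with (Example~\ref{needed}), and we do not obtain a description of the endomorphism rings themselves.

Section~\ref{coeff} contains a form of the triangular matrix construction of \cite{CM,CF}. It also contains a lifting result for division rings of positive characteristic, which is needed only for rings that are not algebras over a field.

In Section~\ref{loc} we present $A$ as a factor of a path algebra $F$, and we pass to the universal localization $E$ of $F$ at the matrices that become invertible over $A$. This will be our endomorphism ring. Universal localization has been used to build semilocal rings in \cite{GS,FH1}.

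The main step is in Section~\ref{plane}. The elements of $E$ may be regarded as noncommutative rational functions defined at the point $F\to A/J(A)$. We show that a rational function lies in $E$ as soon as its restriction to one generic plane through that point is a power series (Theorem~\ref{hartogs}). Thus $E$ is cut out of a simple artinian ring by finitely many complete noetherian rings, however large $A$ may be. The proof uses minimal linear systems, as in Cohn and Reutenauer \cite{CR}. The principle that such a system detects the singularities of a rational function is due, for points given by matrices over a commutative field, to Kaliuzhnyi-Verbovetskyi and Vinnikov \cite{KV} and Vol\v ci\v c \cite{V}.

The main theorem is proved in Section~\ref{real}. In Section~\ref{inf} we deduce that, for every semilocal ring $A$, the monoid $V^*(A)$ occurs among the direct summands of a countable direct sum of copies of a finitely generated artinian module (Theorem~\ref{big}). In particular, the description in \cite{HP1} does not extend to artinian modules (Corollary~\ref{noteq}).

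All rings have an identity, which is preserved by ring morphisms. The indeterminates $s,t$ are always central.

\section{Coefficient rings and artinian modules}\label{coeff}

We use the following facts from \cite{C1,C2}. The tensor ring of a bimodule over a division ring is a fir. An example is the free $D$-ring $D_\kappa\langle Y\rangle$ on a set $Y$, where $D$ is a division algebra over a field $\kappa$ and the elements of $Y$ commute with $\kappa$. Every fir embeds in its universal field of fractions, over which all its full matrices become invertible. A square matrix that becomes invertible under some morphism into a division ring is full. Finally, any two division $\kappa$-algebras embed in a common one.

Let $p$ be a prime. A {\em Cohen ring} is a torsion-free, $p$-adically complete and separated ring $W$ such that $\ov W=W/pW$ is a division ring.

\begin{Prop}\label{cohen}
Let $W$ be a Cohen ring and $D$ a division ring containing $\ov W$. There is a Cohen ring $W'\supseteq W$ with $\ov W\subseteq D\subseteq\ov{W'}$.
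\end{Prop}

\begin{Proof}
Call $C$ a {\em $p^j$-ring} if it is a free $\Z/p^j\Z$-module and $\ov C=C/pC$ is a division ring. A morphism of $p^j$-rings is injective, and its target is a free left module over its source, as one sees by lifting a basis modulo $p$. Consider the following statements.

\smallskip
\noindent$(a_j)$ If $C$ is a $p^j$-ring and $D\supseteq\ov C$ is a division ring, there is a $p^j$-ring $C'\supseteq C$ with $\ov C\subseteq D\subseteq\ov{C'}$.

\noindent$(b_j)$ If $B$ is a $p^{j+1}$-ring and $C\supseteq B/p^jB$ is a $p^j$-ring, there is a $p^{j+1}$-ring $B'\supseteq B$ with $B/p^jB\subseteq C\subseteq B'/p^jB'$.
\smallskip

Statement $(a_1)$ is trivial, and $(a_j)$ and $(b_j)$ together imply $(a_{j+1})$. We prove that $(a_j)$ implies $(b_j)$.

A {\em partial lift} of a $p^j$-ring $C_0$ is a ring $B_0$ with an ideal $I_0$ such that $B_0/I_0=C_0$, $I_0^2=pI_0=0$, and $p^j\ne0$ in $B_0$. Then $I_0$ is a $\ov{C_0}$-bimodule containing $p^j$. Suppose we are also given a $p^j$-ring $C_1\supseteq C_0$ and a $\ov{C_0}$-bimodule morphism $\theta\colon I_0\to\ov{C_1}$ with $\theta(p^j)=1$. Let $P$ be a free left $B_0$-module with $P/I_0P=C_1$. Push out along
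\[I_0P\cong I_0\otimes_{\ov{C_0}}\ov{C_1}\longrightarrow\ov{C_1},\qquad i\otimes d\mapsto\theta(i)d,\]
to obtain an exact sequence of left $B_0$-modules $0\to\ov{C_1}\to P'\to C_1\to0$. For $i\in I_0$ and $u\in P'$ we have $iu=\theta(i)\ov u$, where $\ov u$ is the image of $u$ under $P'\to C_1\to\ov{C_1}$. Taking $i=p^j$ shows that $P'/p^jP'=C_1$ and that $p^j\colon P'/pP'\to p^jP'$ is bijective. So $P'$ is free over $\Z/p^{j+1}\Z$.

Let $B_1$ be the ring of additive endomorphisms of $P'$ that induce a left multiplication on $C_1$. By freeness, $B_1$ maps onto $C_1$. It is a partial lift of $C_1$, with ideal $I_1=\Hom_\Z(P',p^jP')$. The action of $B_0$ gives a morphism $B_0\to B_1$ over $C_0\subseteq C_1$, and the formula for $iu$ shows that it sends $I_0$ into $p^jB_1$.

The construction can be repeated. Embed the tensor ring of the $\ov{C_1}$-bimodule $I_1$ in a division ring $D_1$. The element $v=p^j$ of $I_1$ is non-zero and commutes with $\ov{C_1}$. Hence $i\mapsto v^{-1}i$ is a bimodule morphism $I_1\to D_1$ sending $v$ to $1$. By $(a_j)$, there is a $p^j$-ring $C_2\supseteq C_1$ with $D_1\subseteq\ov{C_2}$.

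Now start with $B_0=B$, $I_0=p^jB\cong\ov B$ and $C_1=C$, and let $B'=\varinjlim B_i$. Then $\varinjlim I_i=p^jB'$, so $B'/p^jB'=\bigcup C_i$. In $B'$ we have $p^{j+1}=0\ne p^j$. Since $B'/pB'$ is a division ring, $p^j\colon B'/pB'\to p^jB'$ is bijective. Thus $B'$ is a $p^{j+1}$-ring, which proves $(b_j)$.

To finish, put $C^{(1)}=D$. Use $(b_j)$ to find $p^{j+1}$-rings $C^{(j+1)}\supseteq W/p^{j+1}W$ with $W/p^jW\subseteq C^{(j)}\subseteq C^{(j+1)}/p^jC^{(j+1)}$. Then
\[W'=\varprojlim_j\ \bigcup_{i\ge j}C^{(i)}/p^jC^{(i)}\]
has the required properties.
\end{Proof}

A {\em coefficient ring} will be either a division ring, in which case we put $\pi=0$, or a Cohen ring, in which case we put $\pi=p$. In both cases $\ov W=W/\pi W$.

\begin{Lemma}\label{inj}
Let $W$ be a coefficient ring and $B=W[[s,t]]$. There is a $B$-bimodule $Q$ that is an injective cogenerator on the left and artinian on the right. The left annihilator of the sub-bimodule $\{q\in Q\mid tq=0\}$ is $tB$.
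\end{Lemma}

\begin{Proof}
This is the classical module of inverse polynomials. The ring $B$ is local and noetherian. Put $\mathfrak q_j=(\pi^j,s^j,t^j)$. Let $w=st$ if $\pi=0$, and $w=\pi st$ otherwise. The left and right socles of the local artinian ring $B/\mathfrak q_j$ are simple, generated by $w^{j-1}$, so this ring is quasi-Frobenius. Let $Q=\varinjlim B/\mathfrak q_j$, where the connecting monomorphisms are multiplication by $w$.

By the Artin-Rees Lemma for centrally generated ideals, a morphism from a left ideal $\mathfrak a$ to $Q$ vanishes on $\mathfrak a\cap\mathfrak q_j$ for large $j$. Its image lies in $B/\mathfrak q_j$ for large $j$, so it extends to $B$. Thus ${}_BQ$ is injective. It contains the simple module, so it is a cogenerator.

Suppose a central element $z$ acts locally nilpotently on a module, with artinian kernel. Then the module is artinian. Indeed, to a submodule $N$ attach the descending sequence $N_i=z^i(N\cap\ker z^{i+1})$ of submodules of $\ker z$. Along a descending chain of submodules these sequences become stationary, and two comparable submodules with the same sequence are equal. The common kernel of $\pi,s,t$ on $Q$ is simple, so three applications of this remark show that $Q_B$ is artinian.

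Finally, the kernel of $t$ on $Q$ contains a copy of $B/(\pi^j,s^j,t)$ for every $j$.
\end{Proof}

Let $E$ be a subring of a right artinian ring $S$, and let $N$ be an $E$-$H$-bimodule with $N_H$ artinian. The group $\Hom_E(S,N)$ is an $S$-$H$-bimodule, with $(vf)(u)=f(uv)$. Put
\[T=\begin{pmatrix}S&\Hom_E(S,N)\\0&H\end{pmatrix},\qquad M=S\oplus N.\]
Then $M$ is an $E$-$T$-bimodule, with
$(u,\nu)\left(\begin{smallmatrix}v&f\\0&h\end{smallmatrix}\right)=(uv,\ f(u)+\nu h)$.

\begin{Prop}\label{tri}
Assume that every element of $N$ has the form $f(1)$ with $f\in\Hom_E(S,N)$. Assume also that the left $E$-module $S/E$ is cogenerated by an $E$-submodule $N^0$ of $N$. Then:

\noindent\emph{(1)} The module $M_T$ is cyclic and artinian, and $\End(M_T)=E$.

\noindent\emph{(2)} If $N'$ is a sub-bimodule of $N$ with $N'\cap N^0=0$, the endomorphisms of $M$ that factor through $M/N'$ form the annihilator of $N'$ in $E$.
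\end{Prop}

\begin{Proof}
The element $(1,0)$ generates $M$, and both $N$ and $M/N$ are artinian $T$-modules. Let $N'$ be as in (2), and let $g\colon M\to M/N'$ be a morphism. On $S$ it is left multiplication by some $r\in S$, and $g(f(1))=f(r)+N'$ for every $f$. If $r\notin E$, there is an $f$ with $f(E)=0$ and $0\ne f(r)\in N^0$, a contradiction. So $r\in E$. Then $f(r)=rf(1)$, and $g$ is induced by left multiplication by $r$.

For $N'=0$ this proves (1). In general it shows that every morphism $M\to M/N'$ lifts to an endomorphism of $M$. The morphisms $M/N'\to M$ are given by the annihilator of $N'$, which is a two-sided ideal, so (2) follows.
\end{Proof}

\section{Semilocal localizations of path algebras}\label{loc}

Let $A\ne0$ be a semilocal ring. We treat two situations together.

\smallskip
\noindent(I) The ring $A$ is an algebra over a field $k$, with given non-zero orthogonal idempotents $e_1,\dots,e_m$ of sum $1$. We put $\Pi=\{0\}$.

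\noindent(II) The ring $A$ is arbitrary, $m=1$ and $e_1=1$. We let $\Pi$ be the set of characteristics of the simple factors of $A/J(A)$. We let $k\subseteq\Q$ be obtained from $\Z$ by inverting the primes outside $\Pi$.
\smallskip

In both cases $A$ is a $k$-algebra. For $\pi\in\Pi\cup\{0\}$, let $\kappa_\pi$ be the field of fractions of $k/\pi k$. Then $A/J(A)=\prod_{\pi\in\Pi}A_\pi$, where $A_\pi$ is a semisimple $\kappa_\pi$-algebra. There are division $\kappa_\pi$-algebras $D_\pi$ and embeddings $A_\pi\to M_n(D_\pi)$, with $n$ independent of $\pi$. After a conjugation, the $e_i$ go to the diagonal block idempotents of a partition $n=n_1+\dots+n_m$, with all $n_i\ge1$. We also write $e_i$ for these idempotents in any $M_n(R)$.

Let $F$ be the path algebra over $k$ of a quiver with vertex idempotents $e_1,\dots,e_m$ and with infinitely many arrows in each $e_iFe_j$. Let $\eps\colon F\to A$ be a surjective $k$-algebra morphism preserving the $e_i$. Such a pair $F,\eps$ clearly exists. Write $X$ for the set of arrows and $K=ke_1\oplus\dots\oplus ke_m$.

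A {\em point} over a $k$-algebra $R$ is a $k$-algebra morphism $F\to M_n(R)$ preserving the $e_i$. Equivalently, it is a family $c=(c_x)_{x\in X}$ with $c_x\in e_iM_n(R)e_j$ whenever $x\in e_iFe_j$. Such families can be added. The morphism $\eps$ gives a point $\ov c^{\,\pi}$ over $D_\pi$ for each $\pi\in\Pi$.

By a {\em matrix over $F$} we mean a morphism $L\colon U\otimes_KF\to U'\otimes_KF$ of right $F$-modules, where $U,U'$ are finitely generated projective $K$-modules. Put $|U|=\sum_in_i\,\mathrm{rank}(Ue_i)$. The value $L(c)=L\otimes_FR^n$ at a point $c$ is a $|U'|\times|U|$ matrix over $R$.

Let $\Sigma$ be the class of matrices that become invertible over $A$. Since $M_n(D_\pi)$ is faithfully flat over $A_\pi$, these are the matrices that are invertible at every $\ov c^{\,\pi}$. Let $\Phi\supseteq\Sigma$ be the class of matrices $L$ such that, for every $\pi\in\Pi$, $L$ is invertible at some point over some division $\kappa_\pi$-algebra. Using universal localization \cite[Chapter~4]{S}, define
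\[E=F_\Sigma,\qquad O=F_\Phi,\qquad S=O\otimes_k\kappa_0 .\]

For each $\pi\in\Pi$ we now make some choices; the index $\pi$ is omitted where possible. Let $Y$ be a set of indeterminates, one for each entry of each block $c_x$ of a point. By Proposition~\ref{cohen}, or directly if $\pi=0$, there are coefficient rings $W^0\subseteq W^1\subseteq W$, which are $k$-algebras, such that:
\begin{itemize}
\item $\ov{W^0}$ contains $D_\pi$;
\item $\ov{W^1}$ contains the universal field of fractions of $(\ov{W^0})_{\kappa_\pi}\langle Y\rangle$;
\item $\ov W$ contains the free ring $(\ov{W^1})_{\kappa_\pi}\langle Y'\rangle$ on a new copy $Y'$ of $Y$.
\end{itemize}
Choose a point $c$ over $W^0$ lifting $\ov c^{\,\pi}$, a point $a$ over $W^1$ whose entries lift $Y$, and a point $b$ over $W$ whose entries lift $Y'$.

For any coefficient ring $R$, put $R\{s\}=\varprojlim(R/\pi^jR)((s))$. This is a coefficient ring with residue ring $\ov R((s))$, and its elements are series $\sum_{d\in\Z}r_ds^d$. Let $\widetilde W$ be the division ring of fractions of $W\{s\}\{t\}$. We have
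\[W[[s,t]]\subseteq W\{s\}[[t]]\subseteq\widetilde W.\]

\begin{Lemma}\label{line}
Every $L\in\Phi$ is invertible at $\ov c+\ov a$ over $\ov{W^1}$, and at $c+sa$ over $W^1\{s\}$. Hence the point $c+sa+tb$ defines morphisms
\[\varphi_\pi\colon O\to M_n(W\{s\}[[t]])\qquad\mbox{and}\qquad\varphi_\pi\colon S\to M_n(\widetilde W).\]
\end{Lemma}

\begin{Proof}
The matrix $L$ is invertible at a point $c'$ over a division $\kappa_\pi$-algebra, which we may assume contains $\ov{W^0}$. The substitution $Y\mapsto c'-\ov c$ shows that $L(\ov c+Y)$ is full. So $L(\ov c+\ov a)$ is invertible.

A square matrix of polynomials in $s$ over a division ring $D$, invertible at one central value of $s$, is invertible over $D(s)\subseteq D((s))$. Thus $L(c+sa)$ is invertible modulo $\pi$, and therefore invertible. It is the constant term of $L(c+sa+tb)$ with respect to $t$.
\end{Proof}

In particular, a block triangular matrix with diagonal blocks in $\Phi$ lies in $\Phi$. The same holds for $\Sigma$.

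A matrix is {\em linear} if $L=L_0\otimes1+\sum_xL_x\otimes x$, where $L_0\colon U\to U'$ is $K$-linear, and $L_x\colon Ue_j\to U'e_i$ is $k$-linear for $x\in e_iFe_j$ and zero for almost all $x$. We then write $L(c)=L_0+L^+(c)$. A {\em system} $(\xi,L,\zeta)$ consists of a linear matrix $L$ and $K$-linear maps $\zeta\colon K\to U'$ and $\xi\colon U\to K$. It {\em represents} $\xi L^{-1}\zeta$ wherever $L$ is invertible.

Let $\Omega$ be a field that is a $k$-algebra. A {\em subsystem over $\Omega$} is a pair of $K\otimes_k\Omega$-submodules $U_1\subseteq U\otimes_k\Omega$ and $U_1'\subseteq U'\otimes_k\Omega$ such that $L_0$ and all the $L_x$ send $U_1$ into $U_1'$. It is {\em square} if $|U_1|=|U_1'|$. It {\em contains $\zeta$} if $\zeta(1)\in U_1'$, and it is {\em killed by $\xi$} if $\xi(U_1)=0$. The system is {\em reduced over $\Omega$} if no proper square subsystem contains $\zeta$ and no non-zero square subsystem is killed by $\xi$.

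\begin{Lemma}\label{reduced}
Let $\Psi$ be $\Sigma$ or $\Phi$. Every $r\in F_\Psi$ is represented by a system with $L\in\Psi$ that is reduced over $\kappa_0$ and, in case \emph{(II)}, over every field of characteristic zero.
\end{Lemma}

\begin{Proof}
Consider the elements $\xi L^{-1}\zeta$ with $L\in\Psi$ and with $\xi,\zeta$ arbitrary matrices over $F$. They form a subring containing the image of $F$ and the entries of all the adjoined inverses, so they exhaust $F_\Psi$. Such an element is the upper right corner of the inverse of
\[\begin{pmatrix}1&-\xi&0\\0&L&-\zeta\\0&0&1\end{pmatrix}\in\Psi,\]
so we may take $\xi,\zeta$ defined over $K$. We can then make $L$ linear by Higman's device, that is, by repeatedly replacing $L'+uv$ with $\left(\begin{smallmatrix}L'&u\\-v&1\end{smallmatrix}\right)$. Choose a system representing $r$ with $L\in\Psi$ and $|U|$ minimal.

A subsystem over $\kappa_0$ meets $U$ and $U'$ in direct summands, so it puts $L$ in block triangular form. Since $L$ is invertible at some point, $|U_1|\le|U_1'|$. If equality holds, both diagonal blocks are invertible at every point over a division ring at which $L$ is, so both lie in $\Psi$. If the subsystem contains $\zeta$, the first block gives a system representing $r$. If it is killed by $\xi$, the second does. By minimality, our system is reduced over $\kappa_0$.

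In case (II), it remains to consider an algebraically closed field $\Omega\supseteq\Q$. The function $\delta=|U_1|-|U_1'|$ is modular on the lattice of subsystems over $\Omega$. Hence, among the subsystems containing $\zeta$, those that maximize $\delta$ have a smallest member. This member is stable under $\mathrm{Aut}(\Omega)$, so it is defined over $\Q$ and has $\delta\le0$. The whole system has $\delta=0$, so the maximum is $0$. The smallest member is therefore square, and so it is the whole system. The same argument applies to the largest subsystem maximizing $\delta$ among those killed by $\xi$, and shows that it is zero.
\end{Proof}

To an expression $\xi L^{-1}\zeta$ we attach the {\em bordered matrix} $\widetilde L=\left(\begin{smallmatrix}L&\zeta\\\xi&0\end{smallmatrix}\right)$. Wherever $L$ is invertible, $\widetilde L$ is equivalent to $L\oplus\xi L^{-1}\zeta$.

\begin{Cor}\label{local}
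The induced morphism $\eps\colon E\to A$ is surjective and local.
\end{Cor}

\begin{Proof}
It is surjective on $F$. If $r=\xi L^{-1}\zeta$ with $L\in\Sigma$ and $\eps(r)$ is a unit, then $\widetilde L\in\Sigma$. So $r$ is a unit.
\end{Proof}

\section{Regularity along a generic plane}\label{plane}

Fix $\pi\in\Pi$ and a system $(\xi,L,\zeta)$ with $L\in\Phi$, representing $r\in O$. Write
\[G=G(s)=L(c+sa)^{-1}=\sum_{d\in\Z}G_ds^d .\]
The $G_d$ are matrices over $W^1$, and
\begin{equation}\label{taylor}
\varphi_\pi(r)=\sum_{l\ge0}(-t)^l\,\xi\,G\,\bigl(L^+(b)\,G\bigr)^l\,\zeta .
\end{equation}

Put $\hat k=\kappa_0$ if $\pi=0$, and $\hat k=\Z_p$ if $\pi=p$. Let $\hat\kappa$ be the field of fractions of $\hat k$. Let $C$ be one of the rings $W^1/\pi^jW^1$ or $W^1\otimes_{\hat k}\hat\kappa$, and put $Z=C^n$. A {\em direction} on $Z$ is a family $h=(h_x)$ of $\hat k$-linear maps $h_x\colon e_jZ\to e_iZ$, for $x\in e_iFe_j$. We stress that these maps need not be $C$-linear. A direction defines a map
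\[L^+(h)=\sum_xL_x\otimes h_x\colon\ U\otimes_KZ\to U'\otimes_KZ .\]
The points $c$ and $a$ are directions, acting by left multiplication. A {\em word} on $Z$ is an operator
\[\xi\,G_{d_0}\,L^+(h_1)\,G_{d_1}\cdots L^+(h_l)\,G_{d_l}\,\zeta\ \in\ \End_{\hat k}(Z),\qquad l\ge0,\]
where the $h_i$ are directions. It is {\em polar} if some $d_i$ is negative.

\begin{Lemma}\label{words}
Let $C$ be as above. If $C=W^1/\pi^jW^1$, read $\varphi_\pi(r)$ modulo $\pi^j$.

\noindent\emph{(1)} If $\varphi_\pi(r)$ has no negative powers of $s$, every polar word on $Z$ is zero.

\noindent\emph{(2)} If $\varphi_\pi(r)=0$, every word on $Z$ is zero.
\end{Lemma}

\begin{Proof}
Assume first that $C=W^1/\pi^jW^1$, so that $G_d=0$ over $C$ for $d\ll0$. Send the free $C$-ring on $Y'$, with $Y'$ centralizing $\hat k$, to $W/\pi^jW$ by $Y'\mapsto b$. This is a map of free $\hat k/\pi^j\hat k$-modules that is injective modulo $\pi$, so it is injective.

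The coefficient of $s^et^l$ in (\ref{taylor}) is therefore a matrix over the degree $l$ part of this free ring. That part is a direct sum of copies of $C^{\otimes(l+1)}$, one for each sequence of $l$ letters. If the coefficient vanishes, it still vanishes when we substitute arbitrary $\hat k$-linear endomorphisms of $C$ for the letters, independently in each of the $l$ positions. Hence, for all directions $h_1,\dots,h_l$, the series
\begin{equation}\label{series}
\xi\,G\,L^+(h_1)\,G\cdots L^+(h_l)\,G\,\zeta\ \in\ \End_{\hat k}(Z)((s))
\end{equation}
has no negative powers of $s$ in case (1), and is zero in case (2).

Take new central indeterminates $t_0,\dots,t_l$, and consider
\[\Theta=\xi\,G(s+t_0)\,L^+(h_1)\,G(s+t_1)\cdots L^+(h_l)\,G(s+t_l)\,\zeta\]
in $\End_{\hat k}(Z)((s))[[t_0,\dots,t_l]]$. We have $G(s+t_i)=\sum_{u\ge0}(-t_i)^uG\,(L^+(a)G)^u$. So each coefficient of $\Theta$ with respect to the $t_i$ is, up to sign, a series of the form (\ref{series}), in which some of the directions equal $a$. Thus $\Theta$ has no negative powers of $s$. Its homogeneous part of total degree $e$ is then a polynomial $P(s,t_0,\dots,t_l)$, and $P=0$ in case (2).

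On the other hand, this homogeneous part is the expansion of $f(s+t_0,\dots,s+t_l)$, where $f$ is the Laurent polynomial
\[f(y_0,\dots,y_l)=\sum_{d_0+\dots+d_l=e}\xi\,G_{d_0}L^+(h_1)\cdots L^+(h_l)G_{d_l}\,\zeta\ y_0^{d_0}\cdots y_l^{d_l}.\]
Multiply by a large power of $\prod_i(s+t_i)$ to obtain an identity of polynomials, and then put $s=0$. This gives $f(t_0,\dots,t_l)=P(0,t_0,\dots,t_l)$. So $f$ has no negative exponents, and $f=0$ in case (2), as required.

It remains to treat $C=W^1\otimes\Q_p$ when $\pi=p$. By the first part, applied to every $j$, the conclusions hold for directions that preserve the lattice $(W^1)^n$. The value of a word on a given vector depends only on the restrictions of finitely many of the maps $h_x$ to finite-dimensional $\Q_p$-subspaces of the spaces $e_iZ$. Such a subspace meets the lattice in a pure $\Z_p$-submodule of finite rank, which is free and is a direct summand. Hence each restriction agrees with a scalar multiple of a map preserving the lattice. The conclusions follow for all directions.
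\end{Proof}

The next lemma adapts the usual construction of the reachable and unobservable subspaces of a linear system.

\begin{Lemma}\label{kalman}
Let $(\Omega,C)$ be either $(\kappa_\pi,\ov{W^1})$ or $(\hat\kappa,W^1\otimes\hat\kappa)$.

\noindent\emph{(1)} If every word on $Z$ is zero, there is a square subsystem over $\Omega$ that contains $\zeta$ and is killed by $\xi$.

\noindent\emph{(2)} If every polar word on $Z$ is zero and the system is reduced over $\Omega$, then $G_d=0$ over $C$ for all $d<0$.
\end{Lemma}

\begin{Proof}
The ring $\Gamma=\prod_i\End_\Omega(e_iZ)$ acts on $U\otimes_KZ$. The $\Gamma$-submodules are exactly the spaces $U_1\otimes_{K\otimes\Omega}Z$, for submodules $U_1$ of $U\otimes\Omega$, and similarly for $U'$. The action commutes with $\xi$, $\zeta$ and $L_0$. For $\gamma\in\Gamma$ we have $\gamma L^+(h)=L^+(\gamma h)$ and $L^+(h)\gamma=L^+(h\gamma)$. Since $G$ is the inverse of $L(c+sa)$,
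\begin{equation}\label{rec}
\begin{array}{l}
L_0G_d=\delta_{d,0}-L^+(c)G_d-L^+(a)G_{d-1},\\[2pt]
G_dL_0=\delta_{d,0}-G_dL^+(c)-G_{d-1}L^+(a).
\end{array}
\end{equation}

Let $\mathcal R'$ be the span of the images of all operators $L^+(h_1)G_{d_1}\cdots L^+(h_l)G_{d_l}\zeta$, with $l\ge0$. Let $\mathcal N$ be the common kernel of all operators $\xi G_{d_1}L^+(h_1)\cdots G_{d_l}L^+(h_l)$, with $l\ge0$. Put
\[\mathcal R=\sum_d\Gamma G_d\mathcal R',\qquad
\mathcal N'=\{u'\in U'\otimes_KZ\mid G_d\Gamma u'\subseteq\mathcal N\mbox{ for all }d\}.\]
These four spaces are $\Gamma$-submodules. Every $L^+(h)$ sends $\mathcal R$ into $\mathcal R'$ and $\mathcal N$ into $\mathcal N'$. By (\ref{rec}), so does $L_0$. Hence $(\mathcal R,\mathcal R')$ and $(\mathcal N,\mathcal N')$ come from subsystems over $\Omega$. The first contains $\zeta$, and the second is killed by $\xi$.

Moreover, $G_d\mathcal R'\subseteq\mathcal R$ and $G_d\mathcal N'\subseteq\mathcal N$. In bases adapted to either subsystem, $L(c+sa)$ and $G$ are therefore both block triangular. Their first diagonal blocks are mutually inverse matrices over a division ring. So both subsystems are square.

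In case (1) we have $\xi\mathcal R=0$, and the first subsystem is the required one. In case (2), $\mathcal R'=U'\otimes_KZ$ and $\mathcal N=0$, because the system is reduced. The vanishing of the polar words gives $G_d\mathcal R'\subseteq\mathcal N$ for $d<0$.
\end{Proof}

\begin{Th}\label{hartogs}
The morphisms $E\to O\to S$ and all the $\varphi_\pi$ are injective. Moreover:

\noindent\emph{(1)} If $0\ne\pi\in\Pi$, $r\in O$ and $\varphi_\pi(r)\equiv0$ modulo $\pi$, then $r\in\pi O$.

\noindent\emph{(2)} $E=\{\,r\in S\mid\varphi_\pi(r)\in M_n(W_\pi[[s,t]])\mbox{ for every }\pi\in\Pi\,\}$.
\end{Th}

\begin{Proof}
Suppose an element of $E$ or of $O$ is sent to zero by $\varphi_\pi$. Represent it as in Lemma~\ref{reduced}, so that the system is reduced over $\hat\kappa$. By Lemmas~\ref{words}(2) and \ref{kalman}(1), the whole system is killed by $\xi$, so the element is zero. In particular $O$ is torsion-free over $k$, and all the injectivity statements follow.

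(1) Represent $r$ by a system with $L\in\Phi$. The same two lemmas give a square subsystem over $\kappa_\pi=k/\pi k$ that contains $\zeta$ and is killed by $\xi$. Let $U_1\subseteq U$ and $U_1'\subseteq U'$ be its inverse images, and let $L_1\colon U_1\otimes F\to U_1'\otimes F$ be the restriction of $L$. Consider the exact sequence
\[0\to\pi U/\pi U_1\to U_1/\pi U_1\to U_1/\pi U\to0\]
and its analogue for $U'$. They show that, modulo $\pi$, the matrices $L$ and $L_1$ are block triangular with the same two square diagonal blocks, in opposite order. Over the other fields $\kappa_{\pi'}$, the two matrices are equivalent. Hence $L_1\in\Phi$. Now $\zeta$ takes its values in $U_1'$, and $\xi|_{U_1}=\pi\xi_1$ for some $\xi_1\colon U_1\to K$. Therefore $r=\pi\,\xi_1L_1^{-1}\zeta\in\pi O$.

(2) A matrix in $\Sigma$, evaluated at $c+sa+tb$, is invertible modulo the radical of $W[[s,t]]$. This gives one inclusion.

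Conversely, let $r$ belong to the right-hand side. Then $qr\in O$, where $q$ is a possibly empty product of non-zero elements of $\Pi$. By (1), the factors of $q$ can be cancelled one at a time, so $r\in O$. Represent $r$ as in Lemma~\ref{reduced}. For each $\pi\in\Pi$, Lemmas~\ref{words}(1) and \ref{kalman}(2) show that $G_d=0$ for $d<0$. By (\ref{rec}), $G_0$ is then an inverse of $L(c)$ over $W^1$. So $L$ is invertible at every $\ov c^{\,\pi}$. Thus $L\in\Sigma$ and $r\in E$.
\end{Proof}

\begin{Prop}\label{simple}
The ring $S$ is simple artinian.
\end{Prop}

\begin{Proof}
Consider first case (I), where $S=O$. Evaluation at $c+a$ is a morphism $O\to M_n(W^1)$. It is local: if the value of $\xi L^{-1}\zeta$ is invertible, then $\widetilde L\in\Phi$. By the Camps-Dicks Theorem, $O$ is semilocal. It remains to show that $O$ is simple.

Let $r\ne0$ be represented by a system $(\xi,L,\zeta)$. Since $\varphi_0(r)\ne0$, there are $u_l,v_l\in M_n(\widetilde W)$ with $\sum_lu_l\varphi_0(r)v_l=1$. Let each of $y_l,y_l'\in F$ be a sum of $m^2$ arrows, one from each $e_iFe_j$. Choose all these arrows distinct and not occurring in $L$. Changing the point $c+sa+tb$ on these arrows only, we get a point at which $y_l,y_l'$ take the values $u_l,v_l$. The element $r'=\sum_ly_lry_l'$ has an expression $\xi'(L\oplus\dots\oplus L)^{-1}\zeta'$, whose bordered matrix is invertible at the new point. That matrix lies in $\Phi$, so $r'$ is a unit. Thus $O$ is simple.

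In case (II) we show that $S$ is a division ring. By Theorem~\ref{hartogs}, each non-zero element of $S$ is a rational multiple of some $r\in O$ with $\varphi_\pi(r)\not\equiv0$ modulo $\pi$, for every $\pi\in\Pi$. Represent $r$ by a system in which $L\in\Phi$ is a $u\times u$ matrix over $F=k\langle X\rangle$. At the point $\ov c+s\ov a+t\ov b$, the bordered matrix $\widetilde L$ has rank greater than $nu$. So $\widetilde L$ is full over $\kappa_\pi\langle X\rangle$. It is therefore invertible at the point $x\mapsto xI_n$ over the universal field of fractions of $\kappa_\pi\langle X\rangle$. Hence $\widetilde L\in\Phi$, and $r$ is a unit.
\end{Proof}

\section{The realization theorem}\label{real}

\begin{Th}\label{main}
Let $A$ be a semilocal ring. There exist a ring $T$, a cyclic artinian right $T$-module $M$, two factor modules $M_1,M_2$ of $M$, and a surjective local morphism
\[\eps\colon\End(M_T)\to A\]
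whose kernel is the set of endomorphisms that factor through $M_1\oplus M_2$.

If $A$ is an algebra over a field, these can be chosen so that $\eps$ also induces an isomorphism $V(\End(M_T))\to V(A)$.
\end{Th}

\begin{Proof}
We may assume $A\ne0$. Steps 1 and 2 apply to both situations (I) and (II).

\smallskip
{\em Step 1. Choice of the presentation.}

Take $\eps\colon F_0\to A$ as in Section~\ref{loc}, with arrow set $X_0$ and associated rings $E_0\subseteq S_0$. For all $i,j$ and each $g\in e_i(\ker\eps)e_j$, adjoin a new arrow $z_g=e_iz_ge_j$. Let $F$ be the enlarged path algebra, and extend $\eps$ by $\eps(z_g)=0$. We use the notation of Sections~\ref{loc} and \ref{plane} for $F$, choosing $c_{z_g}=0$.

Sending every $z_g$ to $0$ defines a morphism $E\to E_0$ compatible with $\eps$. Let $I_1$ be its kernel. Let $\tau$ be the automorphism of $F$ that fixes $F_0$ and sends $z_g$ to $z_g+g$. It satisfies $\eps\tau=\eps$, and it permutes the points over any ring. So it preserves $\Sigma$ and $\Phi$, and extends to an automorphism of $S$ that preserves $E$. Put $I_2=\tau^{-1}(I_1)$.

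Both $I_1$ and $I_2$ lie in the kernel of $\eps\colon E\to A$. Also $z_g\in I_1$ and $z_g-g\in I_2$. Hence $F\to E/(I_1+I_2)$ factors through $\eps\colon F\to A$. A morphism out of $E$ is determined by its restriction to $F$, so $E\to E/(I_1+I_2)$ factors through $\eps$ as well. Therefore
\[\ker(\eps\colon E\to A)=I_1+I_2 .\]

{\em Step 2. Construction of the modules.}

Fix one $\pi\in\Pi$, and consider the point $\psi$ over $W[[s,t]]$ given by
\[x\mapsto c_x+sa_x\quad(x\in X_0),\qquad z_g\mapsto ta_{z_g}.\]
For $L\in\Phi$, the matrix $L(\psi)$ modulo $\pi$ is a polynomial in $t$ over $\ov W((s))$. By Lemma~\ref{line} it is invertible at $t=s$, so it is invertible over $\ov W((s))((t))$. Thus $L(\psi)$ is invertible over $W\{s\}\{t\}$, and $\psi$ extends to a morphism $S\to M_n(\widetilde W)$. Since $\psi$ reduces to $\ov c^{\,\pi}$ modulo the radical, $\psi(E)\subseteq M_n(W[[s,t]])$.

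Modulo $t$, the restriction of $\psi$ to $E$ is the composite of $E\to E_0$ with evaluation at $c+sa$. This evaluation extends to the simple ring $S_0$, so it is injective on $E_0$. Hence the kernel on $E$ of $\psi$ modulo $t$ is $I_1$, and that of $\psi\tau$ modulo $t$ is $I_2$.

Let $\chi$ run through the finite family consisting of the $\varphi_\pi$ for $\pi\in\Pi$, together with $\psi$ and $\psi\tau$. Each $\chi$ maps $S$ to a ring $M_n(\widetilde W_\chi)$ and maps $E$ to $M_n(B_\chi)$, where $B_\chi=W_\chi[[s,t]]$. Let $Q_\chi$ be the $B_\chi$-bimodule of Lemma~\ref{inj}. The module of columns $Q_\chi^n$ is an injective cogenerator for left $M_n(B_\chi)$-modules, and it is a left $E$-module through $\chi$. Put
\[N=\bigoplus_\chi Q_\chi^n,\qquad N^0=\bigoplus_{\pi\in\Pi}Q_{\varphi_\pi}^n,\qquad H=\prod_\chi B_\chi .\]
Then $N$ is an $E$-$H$-bimodule and $N_H$ is artinian.

We check the hypotheses of Proposition~\ref{tri}. The ring $S$ is artinian by Proposition~\ref{simple}. Given $\nu\in Q_\chi^n$, injectivity provides an $M_n(B_\chi)$-linear map $M_n(\widetilde W_\chi)\to Q_\chi^n$ sending $1$ to $\nu$. Composing with $\chi$ gives $f\in\Hom_E(S,N)$ with $f(1)=\nu$. Given $r\in S\setminus E$, Theorem~\ref{hartogs}(2) provides $\chi=\varphi_\pi$ with $\chi(r)\notin M_n(B_\chi)$. Some $M_n(B_\chi)$-linear map $M_n(\widetilde W_\chi)/M_n(B_\chi)\to Q_\chi^n$ is non-zero on the class of $\chi(r)$. So $N^0$ cogenerates $S/E$.

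We obtain a cyclic artinian module $M$ with $\End(M)=E$. By Corollary~\ref{local}, $\eps$ is surjective and local. Let $N_1$ and $N_2$ be the kernels of $t$ on $Q_\psi^n$ and $Q_{\psi\tau}^n$, and put $M_i=M/N_i$. By Lemma~\ref{inj}, the annihilator of $N_i$ in $E$ is $I_i$. By Proposition~\ref{tri}(2), the endomorphisms that factor through $M_1\oplus M_2$ form the ideal $I_1+I_2=\ker\eps$. Situation (II) now gives the first assertion of the Theorem.

\smallskip
{\em Step 3. Lifting the finitely generated projective modules.}

Let $A$ be an algebra over a field. The monoid $V(A)$ is finitely generated \cite{FS}, say by the non-zero modules $P_1=A,P_2,\dots,P_m$. Apply Steps 1 and 2, in situation (I), to the semilocal algebra $A'=\End_A(P_1\oplus\dots\oplus P_m)$ with its canonical idempotents $e_i$. This gives a module $M$ and $\eps\colon E=\End(M)\to A'$, where $E$ contains the $e_i$.

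The module $e_1M$ is cyclic and artinian, and $\eps$ restricts to a surjection $\End(e_1M)=e_1Ee_1\to e_1A'e_1=A$. Its kernel $e_1I_1e_1+e_1I_2e_1$ lies in the radical, so this surjection is local. The module $e_1M_i=e_1M/e_1N_i$ is a direct summand of $M_i$, and $e_1I_ie_1$ annihilates $e_1N_i$. Hence the kernel consists of the endomorphisms of $e_1M$ that factor through $e_1M_1\oplus e_1M_2$.

Since $A'e_1A'=A'$ and $\ker\eps\subseteq J(E)$, we have $Ee_1E=E$. So $e_iEe_1$ is a finitely generated projective right $e_1Ee_1$-module, and it lifts $e_iA'e_1\cong P_i$. Thus $V(e_1Ee_1)\to V(A)$ is surjective. It is injective because the kernel of $e_1Ee_1\to A$ lies in the radical. The module $e_1M$ has all the required properties.
\end{Proof}

Factor rings of semilocal rings are semilocal, so Theorem~\ref{main} and the Camps-Dicks Theorem give:

\begin{Cor}
The following statements are equivalent for a ring $A$.

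\noindent\emph{(1)} The ring $A$ is semilocal.

\noindent\emph{(2)} The ring $A$ is a factor of the endomorphism ring of an artinian module.

\noindent\emph{(3)} There is a cyclic artinian module $M$ with $A\cong\End(M)/I$ for an ideal $I\subseteq J(\End(M))$.
\end{Cor}

\begin{Ex}\label{needed}
{\rm In $\End(M)$, the right annihilator of a set of endomorphisms is $\Hom(M,M')$, where $M'$ is their common kernel. So if $M$ is artinian, $\End(M)$ satisfies the descending chain condition on right annihilators. In the local algebra $k[x_1,x_2,\dots]/(x_1^2,x_2^2,\dots)$ over a field $k$, the annihilators of the sets $\{x_1,\dots,x_j\}$ decrease strictly. For this algebra the ideal $I$ in (3) cannot be zero.}
\end{Ex}

\section{Infinite direct sums of artinian modules}\label{inf}

We use three known results. First, if $C$ is a finitely generated module, then $\Hom(C,-)$ is an equivalence from the direct summands of $C^{(\omega)}$ to the countably generated projective right $\End(C)$-modules \cite[Theorem~4.7]{F}. Second, projective modules that are isomorphic modulo the Jacobson radical are isomorphic \cite[Theorem~2.3]{P}. Third, let $I$ be the trace ideal of a countably generated projective right $R$-module. Then every countably generated projective right $R/I$-module is isomorphic to $P/PI$ for a countably generated projective right $R$-module $P$ \cite[Theorem~3.1]{HP2}.

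\begin{Th}\label{big}
For every semilocal ring $A$, there is a finitely generated artinian module $C$ with a direct summand $C'$ having the following property. The isomorphism classes of the direct summands $P$ of $C^{(\omega)}$ such that $P\cong P\oplus C'^{(\omega)}$ form, under direct sum, a monoid isomorphic to $V^*(A)$.
\end{Th}

\begin{Proof}
In the notation of Theorem~\ref{main}, put $C'=M_1\oplus M_2$ and $C=M\oplus C'$. Let $R=\End(C)$, which is semilocal. Let $f\in R$ be the projection onto $C'$, and let $I=RfR$ be the trace ideal of $fR$. The description of $\ker\eps$ gives $R/I\cong A$.

By the first result quoted above, we may work with the countably generated projective right $R$-modules $P$ such that $P\cong P\oplus(fR)^{(\omega)}$. We show that $P\mapsto P/PI$ is a bijection from their isomorphism classes onto $V^*(A)$. It is surjective: lift by the third result, and add $(fR)^{(\omega)}$. To see that it is injective, consider the semisimple module $P/PJ(R)$. A simple module not annihilated by $f$ has multiplicity $\aleph_0$ in it. The multiplicities of the other simple modules are determined by $P/PI$. So the second result applies.
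\end{Proof}

The {\em dimension vector} of a countably generated projective module $P$ over a semilocal ring $R$ lists the multiplicities of the simple modules in $P/PJ(R)$. Its entries lie in $\{0,1,2,\dots,\infty\}$. For noetherian $R$, the dimension vectors are the solutions of a system of homogeneous linear equations and congruences with non-negative integer coefficients \cite{HP1}.

\begin{Cor}\label{noteq}
There is a finitely generated artinian module $C$ such that the dimension vectors of $V^*(\End(C))$ are not the solutions of any such system. In particular, no noetherian semilocal ring has the same monoid of dimension vectors.
\end{Cor}

\begin{Proof}
By \cite{GS}, there is a semilocal ring $A$ with a countably generated projective module $P$ that is not finitely generated, but whose dimension vector $\mathbf x$ is finite. Choose $\mathbf y$ such that $\mathbf x+\mathbf y$ is the dimension vector of a free module $A^l$. No projective module $P'$ has dimension vector $\mathbf y$, for otherwise $P\oplus P'\cong A^l$.

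Let $C$ be given by Theorem~\ref{big}, and list the simple $A$-modules first among the simple $\End(C)$-modules. The proof of that theorem shows that $(\mathbf x,\infty,\dots,\infty)$ and $(\mathbf x+\mathbf y,\infty,\dots,\infty)$ are dimension vectors over $\End(C)$, while $(\mathbf y,\infty,\dots,\infty)$ is not.

However, any equation or congruence satisfied by the first two vectors is satisfied by the third. If it involves one of the infinite coordinates, its validity does not depend on the finite ones. If it does not, we can subtract.
\end{Proof}

\begin{thebibliography}{FHLV}

\bibitem[CD]{CD} R. Camps and W. Dicks, \emph{On semilocal rings}, Israel J. Math. \textbf{81} (1993), 203--211.

\bibitem[CF]{CF} R. Camps and A. Facchini, \emph{The Pr\"ufer rings that are endomorphism rings of artinian modules}, Comm. Algebra \textbf{22} (1994), 3133--3157.

\bibitem[CM]{CM} R. Camps and P. Menal, \emph{Power cancellation for artinian modules}, Comm. Algebra \textbf{19} (1991), 2081--2095.

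\bibitem[C1]{C1} P. M. Cohn, ``Skew Fields. Theory of General Division Rings'', Cambridge University Press, Cambridge, 1995.

\bibitem[C2]{C2} P. M. Cohn, ``Free Ideal Rings and Localization in General Rings'', Cambridge University Press, Cambridge, 2006.

\bibitem[CR]{CR} P. M. Cohn and C. Reutenauer, \emph{A normal form in free fields}, Canad. J. Math. \textbf{46} (1994), 517--531.

\bibitem[F]{F} A. Facchini, ``Module Theory. Endomorphism rings and direct sum decompositions in some classes of modules'', Progress in Math. \textbf{167}, Birkh\"auser, Basel, 1998.

\bibitem[FH1]{FH1} A. Facchini and D. Herbera, \emph{$K_0$ of a semilocal ring}, J. Algebra \textbf{225} (2000), 47--69.

\bibitem[FH2]{FH2} A. Facchini and D. Herbera, \emph{Local morphisms and modules with a semilocal endomorphism ring}, Algebr. Represent. Theory \textbf{9} (2006), 403--422; arXiv:math/0510104.

\bibitem[FHLV]{FHLV} A. Facchini, D. Herbera, L. S. Levy and P. V\'amos, \emph{Krull-Schmidt fails for artinian modules}, Proc. Amer. Math. Soc. \textbf{123} (1995), 3587--3592.

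\bibitem[FS]{FS} K. R. Fuller and W. A. Shutters, \emph{Projective modules over non-commutative semilocal rings}, T\^ohoku Math. J. \textbf{27} (1975), 303--311.

\bibitem[GS]{GS} V. N. Gerasimov and I. I. Sakhaev, \emph{A counterexample to two hypotheses on projective and flat modules}, Sibirsk. Mat. Zh. \textbf{25} (6) (1984), 31--35.

\bibitem[HP1]{HP1} D. Herbera and P. P\v r\'\i hoda, \emph{Big projective modules over noetherian semilocal rings}, J. Reine Angew. Math. \textbf{648} (2010), 111--148.

\bibitem[HP2]{HP2} D. Herbera and P. P\v r\'\i hoda, \emph{Reconstructing projective modules from its trace ideal}, J. Algebra \textbf{416} (2014), 25--57.

\bibitem[HS]{HS} D. Herbera and A. Shamsuddin, \emph{Modules with semi-local endomorphism ring}, Proc. Amer. Math. Soc. \textbf{123} (1995), 3593--3600.

\bibitem[KV]{KV} D. S. Kaliuzhnyi-Verbovetskyi and V. Vinnikov, \emph{Singularities of rational functions and minimal factorizations: the noncommutative and the commutative setting}, Linear Algebra Appl. \textbf{430} (2009), 869--889.

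\bibitem[P]{P} P. P\v r\'\i hoda, \emph{Projective modules are determined by their radical factors}, J. Pure Appl. Algebra \textbf{210} (2007), 827--835.

\bibitem[S]{S} A. H. Schofield, ``Representations of rings over skew fields'', London Math. Soc. Lecture Note Series \textbf{92}, Cambridge University Press, Cambridge, 1985.

\bibitem[V]{V} J. Vol\v ci\v c, \emph{On domains of noncommutative rational functions}, Linear Algebra Appl. \textbf{516} (2017), 69--81.

\bibitem[W]{W} R. Wiegand, \emph{Direct-sum decompositions over local rings}, J. Algebra \textbf{240} (2001), 83--97.

\end{thebibliography}
\end{document}
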